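# An orbit-sum proof of the Foata–Han basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han proved that the biwords without double descent form a basis of the right quantum algebra. Their proof uses Bergman's Diamond Lemma and four overlap computations. We give a short proof in which the only linear algebra is the inversion of a triangular matrix. After rescaling, each defining relation is the sum over an orbit of biwords. Summing over larger orbits gives a basis of the free algebra in which every element either lies in the ideal of relations or is a unit multiple of an irreducible biword. The proof works over any commutative ring and for any invertible $q$.

## 1. The theorem

Let $K$ be a commutative ring and $q\in K$ a unit. A *biword* of length $n$ is a pair
$$\alpha=\binom uv=\binom{x_1\cdots x_n}{a_1\cdots a_n}$$
of words over $\{1,\dots,r\}$. Biwords are multiplied by concatenation. The set of *double descents* of $\alpha$ is
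$$D(\alpha)=\{\,i:\ 1\le i<n,\ \ x_i>x_{i+1},\ \ a_i\ge a_{i+1}\,\}.$$
The biword is *irreducible* if $D(\alpha)=\varnothing$, and *reducible* otherwise.

For $i\in D(\alpha)$, write $\alpha=\lambda\binom{xy}{ab}\mu$ with $\lambda$ of length $i-1$, and put
$$
\rho_i(\alpha)=
\begin{cases}
\lambda\left(\binom{xy}{ab}-q\binom{yx}{ab}+q^{-1}\binom{xy}{ba}-\binom{yx}{ba}\right)\mu&\text{if }a>b,\\[6pt]
\lambda\left(\binom{xy}{aa}-q\binom{yx}{aa}\right)\mu&\text{if }a=b.
\end{cases}\tag{1}
$$

Let $F_n$ be the free $K$-module on the biwords of length $n$. Let $N_n\subseteq F_n$ be the span of the irreducible biwords, and let $I_n\subseteq F_n$ be the span of all the $\rho_i(\alpha)$. Then $F=\bigoplus F_n$ is the free algebra on the biletters $\binom xa$, and $I=\bigoplus I_n$ is the ideal generated by the elements (1) of length two. The quotient $F/I$ is the *right quantum algebra* of Garoufalidis, Lê and Zeilberger [3].

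**Theorem** (Foata–Han [2]). *For every $n\ge0$,*
$$F_n=N_n\oplus I_n .$$
*Hence the irreducible biwords form a $K$-basis of $F/I$.*

Foata and Han state this for formal infinite sums, first with $K=\mathbb Z$ and $q=1$, and then with $K=\mathbb Z[q,q^{-1}]$. Section 4 recovers their Theorems 1, 2 and 3 in full. We use the numbering of the arXiv version of [2].

## 2. Previous proofs, and what is new

Rodríguez-Romo and Taft [10] gave a basis for $r=2$. For general $r$, I know of two routes.

**The Diamond Lemma.** Foata and Han [2] apply Bergman's lemma [1] at $q=1$. They resolve four types of overlap by hand. The largest takes eighteen intermediate equalities and ends in a fifteen-term normal form. They then pass to general $q$ by rescaling. This paper remains the reference for the theorem in recent work such as [5].

**The theory of quadratic algebras.** Over a field, $F/I$ is Manin's algebra $A^!\bullet A$, where $A$ is a quantum affine space [8], [4, §2.3]. It is therefore the quadratic dual of the Segre product of $A$ and $A^!$. One can deduce the theorem from the Poincaré–Birkhoff–Witt (PBW) bases of these two algebras and the theorems that PBW bases pass to Segre products and to quadratic duals [9, Ch. 4]. One then descends from a field to the integral form. This avoids the hand computation, but it moves the work into the duality theorem, whose usual proof again uses the Diamond Lemma.

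**What is new** is the proof in Section 3, which writes down a basis of $I_n$ explicitly. It uses no confluence argument, overlap computation, duality, dimension count or change of base ring. It also uses no previously known basis theorem, not even for polynomial rings. It obtains spanning and independence together, and it treats all $K$ and $q$ at once.

Three of its ingredients have antecedents.

- The weight $w$ below is that of Foata and Han, with a sign added.
- The idea of seeking one basis adapted to the relations at every position comes from Backelin's distributivity criterion for Koszul algebras; see [9, Ch. 2].
- Symmetrizers attached to descent sets go back to Solomon [11]. For single words, Lotter and Preiß [7, §2] obtain triangular bases of tensor space by symmetrizing or antisymmetrizing monotone runs. Our basis is an analogue for biwords, built on runs of double descents.

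No result of these papers is used in the proof.

## 3. Proof of the theorem

Fix $n$. Order the biwords $\binom uv$ of length $n$ by the lexicographic order of the concatenated words $uv$.

A triangular matrix with units on the diagonal is invertible. We use this fact twice, in the following form.

> **(T)** Let $(e_\alpha)$ and $(f_\alpha)$ be families in a $K$-module, indexed by the same finite totally ordered set. Suppose that each $f_\alpha$ is a unit multiple of $e_\alpha$ plus a linear combination of the $e_\beta$ with $\beta<\alpha$. Then the two families have the same span, and if $(e_\alpha)$ is a basis, so is $(f_\alpha)$.

**Step 1. The relations are orbit sums.** An *$i$-swap* exchanges the letters in positions $i$ and $i+1$ of one row of a biword. The top and bottom $i$-swaps are commuting involutions. Let $O_i(\alpha)$ be the orbit of $\alpha$ under the group they generate. Define the unit
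$$w\binom uv=(-1)^{\operatorname{inv}u}\,q^{\operatorname{inv}v-\operatorname{inv}u},$$
where $\operatorname{inv}(x_1\cdots x_n)$ is the number of pairs $j<k$ with $x_j>x_k$.

Replacing adjacent letters $xy$ by $yx$, where $x>y$, lowers $\operatorname{inv}$ by one. It therefore multiplies $w$ by $-q$ if done in the top row, and by $q^{-1}$ if done in the bottom row. So (1) says that
$$
\sum_{\beta\in O_i(\alpha)}w(\beta)\,\beta=w(\alpha)\,\rho_i(\alpha)\qquad\text{for }i\in D(\alpha).\tag{2}
$$

**Step 2. Larger orbit sums form a basis.** Cut $\alpha$ between positions $i$ and $i+1$ for every $i\notin D(\alpha)$, and call the pieces *blocks*. In each block the top row is strictly decreasing and the bottom row is weakly decreasing. Let $C(\alpha)$ be the set of biwords obtained from $\alpha$ by rearranging the top letters within each block and, independently, the bottom letters within each block. Put
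$$\theta(\alpha)=\sum_{\beta\in C(\alpha)}w(\beta)\,\beta .$$

A weakly decreasing word is lexicographically the largest of its rearrangements, so $\alpha$ is the largest element of $C(\alpha)$. By (T), the elements $\theta(\alpha)$ form a basis of $F_n$.

If $\alpha$ is irreducible, its blocks have length one, and $\theta(\alpha)=w(\alpha)\alpha$. Hence the $\theta(\alpha)$ with $\alpha$ irreducible span $N_n$.

**Step 3. The other basis elements span $I_n$.** Fix $i$, and let $B_i$ be the set of biwords of length $n$ with a double descent at $i$. Let $\alpha\in B_i$.

Positions $i$ and $i+1$ lie in the same block of $\alpha$. So $C(\alpha)$ is stable under both $i$-swaps, and is a disjoint union of orbits $O_i(\beta)$. The top letters of that block are distinct. Therefore each of these orbits contains exactly one element of $B_i$, found by putting the two top letters and the two bottom letters in weakly decreasing order. Summing (2) over these orbits gives
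$$
\theta(\alpha)=\sum_{\beta\in C(\alpha)\cap B_i}w(\beta)\,\rho_i(\beta).\tag{3}
$$

The largest $\beta$ in this sum is $\alpha$. By (T), applied with index set $B_i$,
$$\operatorname{span}\{\theta(\alpha):\alpha\in B_i\}=\operatorname{span}\{\rho_i(\alpha):\alpha\in B_i\}.$$
Summing over $i$ shows that the $\theta(\alpha)$ with $\alpha$ reducible span $I_n$.

Thus $N_n$ and $I_n$ are spanned by complementary parts of one basis of $F_n$. Hence $F_n=N_n\oplus I_n$. ∎

**Example.** The biword $\alpha=\binom{321}{211}$ is a single block, and $C(\alpha)$ has $6\cdot3=18$ elements. For $i=1$ it splits into six orbits. Their representatives in $B_1$ have top row $321$, $312$ or $213$, and bottom row $211$ or $112$. For $i=2$ it also splits into six orbits. Their representatives in $B_2$ have top row $321$, $231$ or $132$, and bottom row $211$ or $121$. These two partitions of one set take the place of the overlap computation (2.3) of [2].

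## 4. The statements of Foata and Han

It remains to translate the theorem into the language of [2]. Put
$$\widehat F=\prod_nF_n,\qquad \widehat N=\prod_nN_n,\qquad \widehat I=\prod_nI_n .$$
Then $\widehat F$ is the algebra of formal sums of biwords, called *expressions*, and $\widehat N$ is the module of irreducible expressions. The ideal of relations is $\widehat I$: membership is tested degree by degree, as at the end of [2, §2]. Remark 3 below shows that this convention is necessary.

A *rewriting step* replaces a term $c\alpha$ of an expression, where $c\neq0$ and $i\in D(\alpha)$, by $c(\alpha-\rho_i(\alpha))$. The *reduction* of [2] is defined by repeatedly rewriting at the first double descent, in each degree separately.

**Corollary 1** ([2, Theorem 1]). *Every class in $\widehat F/\widehat I$ contains exactly one irreducible expression. Write $[E]$ for the one in the class of $E$. Then $\widehat F/\widehat I$ is identified with $\widehat N$, equipped with the product $(E,E')\mapsto[EE']$. For $E\in F_n$, every maximal sequence of rewriting steps is finite and ends at $[E]$. In particular, $E\mapsto[E]$ is the reduction of Foata and Han.*

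*Proof.* The theorem gives $\widehat F=\widehat N\oplus\widehat I$. Since $\widehat I$ is a two-sided ideal, the assertions about representatives and products follow.

Number the biwords of length $n$ in increasing order, and let $k(\alpha)$ be the number of $\alpha$. By (1), a rewriting step replaces a biword by a combination of smaller ones. It therefore lowers the nonnegative integer $\sum 2^{k(\alpha)}$, the sum being over the support of the expression. So rewriting stops, and it stops at an element of $N_n$. Each step preserves the class modulo $I_n$, so that element is $[E]$. ∎

For completeness we also derive the "$1=q$" principle. Its first half is immediate from (2), and the argument for its second half is that of [2].

Write $\widehat I(q)$ and $w_q$ to show the dependence on $q$. Define a module automorphism $\phi$ of $\widehat F$ termwise by
$$\phi\binom uv=q^{\operatorname{inv}v-\operatorname{inv}u}\binom uv .$$
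A *circuit* is a biword whose top row is a rearrangement of its bottom row. The formal sums of circuits form a subalgebra $S$ of $\widehat F$.

**Corollary 2** ([2, Theorems 2 and 3]). *The map $\phi$ induces a module isomorphism*
$$\widehat F/\widehat I(1)\longrightarrow\widehat F/\widehat I(q),$$
*which restricts to an algebra isomorphism*
$$S/\bigl(S\cap\widehat I(1)\bigr)\longrightarrow S/\bigl(S\cap\widehat I(q)\bigr).$$

*Proof.* We have $\phi(w_1(\beta)\beta)=w_q(\beta)\beta$. So $\phi$ carries each orbit sum (2) for the parameter $1$ to the corresponding orbit sum for the parameter $q$. Hence $\phi(\widehat I(1))=\widehat I(q)$.

The number $\operatorname{inv}(uu')-\operatorname{inv}u-\operatorname{inv}u'$ depends only on the multisets of letters of $u$ and of $u'$. Therefore $\operatorname{inv}v-\operatorname{inv}u$ is additive under concatenation of circuits, and $\phi$ restricts to an algebra automorphism of $S$. ∎

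## 5. Remarks

**1. A formula for the reduction.** Define $\Theta:F_n\to F_n$ by $\Theta(\alpha)=w(\alpha)^{-1}\theta(\alpha)$, and let $\pi$ be the linear map that deletes the reducible biwords from an expression. By Section 3, $\Theta$ is unitriangular, fixes $N_n$ pointwise, and maps $\ker\pi$ onto $I_n$. Hence
$$[E]=\pi\,\Theta^{-1}(E)=\sum_{k\ge0}\pi\,(1-\Theta)^k(E)\qquad(E\in F_n),$$
and the sum is finite.

**2. Several parameters.** Steps 2 and 3 use only (2) and the fact that the values of $w$ are units. Given units $q_{yx}$ for $y<x$, take instead
$$w\binom{x_1\cdots x_n}{a_1\cdots a_n}=\prod_{\substack{j<k\\ x_j>x_k}}(-q_{x_kx_j})^{-1}\prod_{\substack{j<k\\ a_j>a_k}}q_{a_ka_j}.$$
A top swap $xy\to yx$ with $x>y$ now multiplies $w$ by $-q_{yx}$. A bottom swap $ab\to ba$ with $a>b$ multiplies it by $q_{ba}^{-1}$. Up to units, the orbit sums (2) are then the relations of the multiparameter right quantum algebra of [4, 6]. The same proof shows that the irreducible biwords form a basis of that algebra.

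**3. The ideal must be taken degree by degree.** Let $K=\mathbb Z$, $q=1$ and $r\ge2$. Let $J\subseteq\widehat I$ be the set of *finite* sums of products $E\rho E'$, where $E,E'\in\widehat F$ and $\rho$ is a relation of length two. We show that $J\ne\widehat I$. Since $\widehat F=\widehat N\oplus\widehat I$, it follows that Corollary 1 would be false with $J$ in place of $\widehat I$.

Put $\xi=\binom11$ and $\eta=\binom21$. Map $\widehat F$ termwise to $\mathbb Z[[s,t]]$ by sending $\xi^j\eta\xi^k$ to $s^jt^k$ and every other biword to $0$. Each product $E\rho E'$ goes to a series of the form $(t-s)e(s)e'(t)$. The element $\sum_m\xi^m(\eta\xi-\xi\eta)\xi^m$ of $\widehat I$ goes to $(t-s)\sum_m s^mt^m$. The series $\sum_m s^mt^m$ is not a finite sum of products $e(s)e'(t)$, because its coefficient matrix has infinite rank. As $\mathbb Z[[s,t]]$ is a domain, that element is not in $J$.
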